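\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\A{{\mathcal A}}
\def\H{{\mathcal H}}
\def\L{{\mathcal L}}
\def\G{{\mathcal G}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\V{{\mathsf V}}
\def\e{{\varepsilon}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{Int}

\begin{document}

\title{The range of unrectifiability of fractal percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that fractal percolation is purely $\alpha$-unrectifiable precisely when it contains no Ahlfors regular $\alpha$-H\"older curve. In the plane, it is purely $\alpha$-unrectifiable for all $\alpha$ if and only if $p\le p_c$. For all but countably many $p>p_c$, we identify the supremum and the infimum of the exponents for which unrectifiability fails.
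\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Fractal percolation is a random set proposed by Mandelbrot \cite{Man} as a model of turbulence. Fix integers $N,d\ge2$ and $0<p<1$. Cut $[0,1]^d$ into $N^d$ congruent cubes, keep each of them independently with probability $p$, and continue in the same way inside every cube that was kept. The points surviving all the steps form a compact set $E$.

Let $p_c$ be the infimum of those $p$ for which $E$ has a non-trivial connected component with positive probability. In the plane, Chayes, Chayes and Durrett \cite{CCD} proved that $0<p_c<1$ and that such components are already present at $p_c$; see \cite{BC2} for higher dimensions. Planar fractal percolation contains curves for $p\ge p_c$ by Meester \cite{Me}, and these have dimension greater than one by Chayes \cite{Ch}. Broman, Camia, Joosten and Meester \cite[Theorem 1.5]{BCJM} showed that, for $d=2$ and $p\ge p_c$, it contains non-constant H\"older curves with positive probability. They also showed \cite[Theorem 1.2]{BCJM} that the union $E^c$ of the non-trivial components, when non-empty, has an almost surely constant Hausdorff dimension. We denote it by $\Delta(p)$, and we set
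\[
\beta(p):=\sup\{\alpha\mid\P(E\text{ contains a non-constant $\alpha$-H\"older curve})>0\},
\]
with $\sup\emptyset=0$. Both functions are non-decreasing.

For $0<\alpha\le1$, a set is \emph{purely $\alpha$-unrectifiable} if it meets every $\alpha$-H\"older curve in a set of zero $\H^{1/\alpha}$-measure. Buczolich, J\"arvenp\"a\"a, J\"arvenp\"a\"a, Keleti and P\"oyht\"ari \cite{BJJKP} found $\alpha_0<1$ such that $E$ is almost surely purely $\alpha$-unrectifiable for all $\alpha>\alpha_0$. They asked whether $\alpha_0$ can be taken to be the H\"older exponent from \cite{BCJM}. To our knowledge their theorem has not been improved; see the survey \cite{Bu}, and \cite{GGJ} for recent work on directed paths.

In this paper we describe the exponents for which unrectifiability holds. Call an $\alpha$-H\"older curve \emph{regular} if it spends time $O(r^{1/\alpha})$ in every ball of radius $r$. Let $\A(p)$ be the set of $\alpha\in(0,1]$ for which $E$ contains such a curve with positive probability. Theorem~\ref{criterion} says that, in every dimension, $E$ is almost surely purely $\alpha$-unrectifiable for all $\alpha\notin\A(p)$, and that this fails for each $\alpha\in\A(p)$. In particular, one may take $\alpha_0=\beta(p)$. This answers the question of \cite{BJJKP} affirmatively when the H\"older exponent is understood to be the best possible one.

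Our main theorem (Theorem~\ref{main}) concerns the plane. We prove that
\[
\A(p)=\emptyset\iff p\le p_c
\]
and that, for all but countably many $p>p_c$,
\[
\sup\A(p)=\beta(p)\quad\text{and}\quad\inf\A(p)=1/\Delta(p).
\]
For these $p$, the value $\alpha_0=\beta(p)$ is therefore optimal. At $p_c$ it is not: there $E$ contains H\"older curves and is nevertheless purely $\alpha$-unrectifiable for every $\alpha$. In fact, all its non-constant curves have Assouad dimension $2$ (Theorem~\ref{critical}). We do not know whether the countable exceptional set is empty, whether $\A(p)$ is an interval, or whether the planar results extend to $d\ge3$.

Section~\ref{idea} outlines the proofs and Section~\ref{model} fixes the notation. Theorem~\ref{criterion} is proved in Section~\ref{blowup}. Section~\ref{good} develops the planar tools, which are applied in Section~\ref{planar}. Three technical statements are proved in the appendices.

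\section{Idea of the proof}\label{idea}

Suppose that a H\"older curve meets $E$ in positive measure. Zooming in at a typical point of the intersection, we see regular curves very close to $E$ at \emph{all} small scales. If $E$ contains no regular curves, then compactness makes this unlikely at any one scale. Disjoint shells are independent, so no such point exists. Independent shells were used in \cite{BC2,BCJM}; for other uses of tangents of H\"older maps, see \cite{BKV}.

Regularity is a constraint at every place and scale, so a regular curve has to avoid rare local defects altogether. This is possible when the model is \emph{stable}, meaning that large connections seldom depend on one tiny square. We prove stability for almost every member of a monotone family of models, because the relevant connections can only be broken finitely often. Defects are then avoided by means of hereditarily good squares, in the spirit of \cite{CCD,BJJKP}.

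A curve of Assouad dimension below $2$ never enters the middle of a sufficiently fine maze. If such curves exist, we may block mazes at random without destroying percolation. This gives a stable model, in which $p$ can be lowered. Hence $p>p_c$. This is a form of the essential enhancement method of Aizenman and Grimmett \cite{AG}, which was applied to fractal percolation in \cite{BC1}.

Above $p_c$ we work with two parameters $q<p$. Short connections are found at $q$, whereas the clusters at $p$ are larger by a power of the scale. The latter gain goes back to Balka, Buczolich and Elekes \cite{BBE}. We attach just enough of these clusters to obtain an Ahlfors regular set, and parametrise it by a tour of a spanning tree, as Remes \cite{Re} did for self-similar sets (see also \cite{BV}).

\section{Fractal percolation model}\label{model}

Distances are measured in the maximum norm and balls are open. A \emph{cube of level $n\ge0$} is a closed cube of the grid $N^{-n}\Z^d$, anywhere in $\R^d$. For such a cube $Q$, let $Q[r]$ be the concentric cube of side $(2r+1)N^{-n}$. Cubes of positive level carry independent labels, uniform in $[0,1]$. A cube is \emph{open} if its label is at most $p$, and \emph{closed} otherwise.

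Let $U$ be a union of cubes of level $n$. Let $F_{n,k}(U)$ be the union of those cubes of level $k$ in $U$ which are open together with all their ancestors of levels greater than $n$. Set
\[
F_n(U):=\bigcap_{k>n}F_{n,k}(U).
\]
We omit $U$ when $U=\R^d$, and we write $U_k:=F_{0,k}(U)$. Thus $E=F_0([0,1]^d)$, $F_0(U)=F_k(U_k)$ and $F_0\subset F_1\subset\cdots$. Definitions and statements given at level $0$ are used at other levels by scaling.

H\"older constants are uniform along the curve. Allowing them to depend on the point gives the same notion of unrectifiability, by \cite[Lemma 6.3]{BJJKP}.

\section{Pure $\alpha$-unrectifiability and regular curves}\label{blowup}

\begin{definition}
A curve $\gamma\colon[0,\ell]\to\R^d$, $\ell>0$, is \emph{$(\alpha,H)$-regular} if
\[
|\gamma(t)-\gamma(u)|\le H|t-u|^\alpha\quad\text{and}\quad\L^1\bigl(\gamma^{-1}(B(x,r))\bigr)\le Hr^{1/\alpha}
\]
for all $t,u,x$ and $r$. It is \emph{regular} if this holds for some $H$.
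\end{definition}

These conditions pass to subcurves, to uniform limits and to the rescalings $\lambda\gamma(\lambda^{-1/\alpha}\,\cdot)$. A regular curve has positive $\H^{1/\alpha}$-measure by the mass distribution principle. Its Assouad dimension is at most $1/\alpha$, since it spends time at least $cr^{1/\alpha}$ in each ball centred on it with radius $r\le\diam\gamma$.

\begin{lemma}\label{tangent}
Suppose that a closed set $A$ is not purely $\alpha$-unrectifiable. Then there are $x\in A$ and an integer $H$ with the following property. For every $m$, all large $n$ and every cube $Q\ni x$ of level $n$, the shell $Q[4]\setminus\inter Q[3]$ contains an $(\alpha,H)$-regular curve of diameter at least $N^{-n}$ lying within distance $N^{-n-m}$ of $A$.
\end{lemma}

\begin{proof}
Write $s=1/\alpha$. Let $\gamma$ be $\alpha$-H\"older with $\H^s(\gamma\cap A)>0$, and let $\mu$ be the image of Lebesgue measure under $\gamma$. The set where the upper $s$-density of $\mu$ is infinite is $\H^s$-null \cite[Theorem 6.9]{Mat}. So there are a Borel set $Z\subset\gamma\cap A$ with $\H^s(Z)>0$ and an integer $H$ such that $\mu(B(y,r))\le Hr^s$ for all balls meeting $Z$. We take $H$ larger than the H\"older constant. H\"older continuity gives $\L^1(\gamma^{-1}(Z))>0$. Let $t_0$ be a density point of $\gamma^{-1}(Z)$ belonging to this set, and let $x=\gamma(t_0)$.

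Suppose that the claim fails for some $m$ and cubes $Q_n\ni x$ of infinitely many levels $n$. Let $f_n$ be the homothety taking $Q_n$ onto $Q_0=[0,1]^d$. Fix $\ell>H5^s$ and put $\gamma_n(u)=f_n(\gamma(t_0+N^{-ns}u))$ for $0\le u\le\ell$. Along a subsequence, $\gamma_n$ converges uniformly to a curve $\gamma_\infty$.

The set $J_n=\gamma_n^{-1}(f_n(Z))$ has measure tending to $\ell$, and $\L^1(J_n\cap\gamma_n^{-1}(B(y,r)))\le Hr^s$ for all balls. Hence $\gamma_\infty$ is $(\alpha,H)$-regular and lies within distance $o(1)$ of $f_n(A)$. It starts in $Q_0$ and, by the choice of $\ell$, leaves $Q_0[4]$. A subcurve crossing the shell gives a contradiction.
\end{proof}

\begin{theorem}\label{criterion}
Let $d\ge2$. Almost surely, $E$ is purely $\alpha$-unrectifiable for all $\alpha\in(0,1]\setminus\A(p)$ simultaneously. If $\alpha\in\A(p)$, then almost surely on non-extinction $E$ is not purely $\alpha$-unrectifiable.
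\end{theorem}

\begin{proof}
On non-extinction the number of retained cubes tends to infinity, and they contain independent copies of $E$. This proves the second claim.

Fix $\alpha\notin\A(p)$ and an integer $H$. For $m\ge2$ and $Q$ of level $n$, let $\mathcal B_m(Q)$ be the following event: for some $\alpha'$ with $|\alpha'-\alpha|\le\alpha/m$, the shell $Q[4]\setminus\inter Q[3]$ contains an $(\alpha',H)$-regular curve of diameter at least $N^{-n}$ lying within distance $N^{-n-m}$ of $F_{n,n+m}$. Its probability does not depend on $Q$.

These events decrease in $m$, and the durations of the curves are bounded above and below. If all of them occur for a unit cube, then $F_0$ contains an $(\alpha,H)$-regular curve by the Arzel\`a--Ascoli theorem. A subcurve then lies in one of the copies of $E$ making up $F_0$, and this has probability zero. We may therefore fix $m$ with $\varrho:=\P(\mathcal B_m(Q))<N^{-2d}$.

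The event $\mathcal B_m(Q)$ depends only on cubes of levels greater than $n$ inside $Q[5]\setminus\inter Q[2]$. For nested cubes $Q_n\supset Q_{n+2}\supset\cdots\supset Q_{n+2k}$ of the indicated levels, these shells are disjoint. The probability that $\mathcal B_m$ occurs for all members of some such chain in $[0,1]^d$ is thus at most $N^{d(n+2k)}\varrho^k$, which tends to $0$ as $k\to\infty$.

So almost surely no point of $E$ has the property in Lemma~\ref{tangent} with constant $H$ and an exponent within $\alpha/m$ of $\alpha$. For each $H$, countably many of the corresponding open intervals cover $(0,1]\setminus\A(p)$. The first claim follows.
\end{proof}

\begin{corollary}\label{range}
Almost surely, $E$ is purely $\alpha$-unrectifiable for all $\alpha>\beta(p)$. The same holds for all $\alpha<1/\Delta(p)$ if $p\ge p_c$, and for all $\alpha$ if $p<p_c$.
\end{corollary}

\begin{proof}
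A regular curve in $E$ is a non-constant $\alpha$-H\"older curve in $E^c$ of dimension $1/\alpha$.
\end{proof}

\section{Existence of hereditarily good squares}\label{good}

From now on $d=2$. We need a slightly wider class of models. In a \emph{pattern model}, the squares carry independent identically distributed marks. The mark of a square determines its \emph{pattern}, that is, the set of its open children, and every pattern has positive probability. We keep the notation of Section~\ref{model}, and we use three elementary facts.

First, almost surely no $F_n$ contains a vertex of any of the grids. Hence a non-trivial continuum in $F_n$ is the closure of its part off the grid lines of any given level. As far as such continua are concerned, intersecting $F_n$ with a union of grid squares is therefore the same as closing the squares outside that union.

Second, changing the patterns of a bounded number of squares changes probabilities by a bounded factor. We refer to this as \emph{finite energy}.

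Third, we have the Peierls estimate. Suppose that each square $b$ of some level is \emph{nice} with probability at least $1-\e_*$, depending only on the marks in $b[2]$, where $\e_*>0$ is a small absolute constant. Consider the families of $n$ squares that contain a given square and have connected union. Then
\begin{equation}\label{peierls}
\P(\text{some such family has fewer than $n/2$ nice squares})\le2^{-n}.
\end{equation}
Indeed, there are at most $C^n$ families, and among any $n/2$ squares at least $n/50$ are independent.

Fix $s_0>1$. A curve is \emph{admissible} if its upper box dimension is less than $s_0$; for $s_0=3$ all curves are admissible. Two points are \emph{joined} in a set if an admissible curve in that set connects them. The resulting equivalence classes are called \emph{classes}. A connected finite union of admissible curves is again an admissible curve.

Let $S$ be a rectangle made of squares of level $j$. A \emph{$j$-net} in $S$ consists of one admissible curve for each row and each column of these squares, crossing $S$ inside the middle third of that row or column. A model \emph{has nets} if almost surely, for all $j$ and $S$, the set $F_k$ contains a $j$-net in $S$ for all large $k$. The following lemma is applied with $\G$ equal to the family of admissible curves or to a subfamily of it.

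\begin{lemma}\label{nets}
Let $\G$ be a family of curves closed under taking subcurves, translations, dilations and rotations by right angles. Suppose that, in the ordinary model, $E$ contains a non-constant curve of $\G$ with positive probability. Then almost surely every rectangle is crossed in both directions, in some $F_k$, by finite concatenations of non-constant curves of $\G$.
\end{lemma}

\begin{proof}
Take a minimal parameter interval on which a given non-constant curve has its full Euclidean diameter $D$. Its endpoints are the only pair at distance $D$, so the width of this subcurve in the perpendicular direction is less than $D$. The subcurve therefore crosses, in the long direction, a possibly tilted rectangle that is not a square. There is room to choose this rectangle from a countable family. Thus some fixed rectangle $\Pi$ is crossed lengthwise in $E$ by a curve of $\G$ with positive probability.

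Let $g(x)=N^{-j}Ox+z$, where $O$ is a rotation by a multiple of $\pi/2$ and $z\in\Z[1/N]^2$. The event that $g(\Pi)$ is so crossed in some $F_k$ is a tail event of positive probability. Hence almost surely it occurs for all $g$.

As $\Pi$ is not a square, two parallel copies of $\Pi$ can be shifted lengthwise by a definite amount while a perpendicular copy still traverses both. The three crossings then form a connected set. Chains of small copies can follow any segment, and the claim follows.
\end{proof}

\begin{lemma}\label{anchors}
Consider a pattern model having nets. Let $S$ be a rectangle made of unit squares, let $U\subset S$ be a union of unit squares, and suppose that $F_k$ contains a $0$-net in $S$.
\begin{enumerate}
\item[(a)] Each component of $U\setminus\Z^2$ contains an admissible curve in $F_k(U)$ which meets every curve of diameter at least $2$ in that component.
\item[(b)] There are at most $C_SN^{2k}$ admissible curves in $F_0(U)$, called \emph{anchors}, such that every continuum in $F_0(U)$ of diameter at least $2$ meets one of them. They depend only on the net and on $U_k$.
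\item[(c)] If $k$ is chosen minimal, then $N^k$ has finite moments of all orders.
\item[(d)] Almost surely, the components of $F_0(U)$ are arcwise connected, and only finitely many of them have diameter above any given $\rho>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each maximal horizontal or vertical run of squares of $U$, take a subcurve of the net crossing it lengthwise. Two of these meet when their runs share a square, so they form one connected set in each component. A curve of diameter at least $2$ crosses the middle third of a row or column. It does so within one run, and hence meets the subcurve of that run.

(b) Call the squares of level $k$ in $S$ that do not belong to $U_k$ \emph{missing}. Follow a curve of the net. On first meeting a missing square, go through the interior of that square to the last point of the curve in it, and continue from there. The new path still crosses $S$ inside its row or column. Apart from the shortcuts, it consists of at most $C_SN^{2k}$ pieces of the original curve. A piece which is a single point lies outside $U_k$, because it is not a vertex. The other pieces lie in $F_k(U_k)=F_0(U)$, and they are the anchors. A continuum of diameter at least $2$ meets one of the new paths, and if it lies in $U_k$, it must do so on an anchor.

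(c) Call a square $b$ of level $i$ nice if $F_{i+k_0}$ contains an $i$-net in $b[1]$, where $k_0$ is so large that \eqref{peierls} applies. The nets of nice squares with a common side intersect. If $F_{i+k_0}$ has no $0$-net in $S$, planar duality gives a connected family of $cN^i$ squares near $S$, none of them nice. This has probability at most $C_SN^{2i}2^{-cN^i}$.

(d) The second claim is (b) applied at a higher level. Apply it also to $F_0(U)\cap W$, where $W$ is a small union of grid squares around a point $x$. Only finitely many components of this set reach from near $x$ to $\partial W$. Hence all points of the component of $x$ in $F_0(U)$ that are close enough to $x$ are connected to $x$ within $W$. The components are thus locally connected continua, and so arcwise connected.
\end{proof}

By (b), the statements about classes made below concern finitely many anchors. These can be selected measurably, so the events in question are measurable in the completed probability space.

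\begin{definition}\label{pinch}
Let $b$ be a square of level $m$ in a unit square $Q$, and suppose that $b[r]\subset Q[1]$. For a union $U\subset Q[3]$ of unit squares, let $X^-:=F_0(U)\setminus\inter b[r]$. Obtain $X^+$ by adding to $X^-$ all squares of $U_m$ contained in $b[r]$, without their vertices. We say that $b[r]$ is a \emph{pinch} if, for some $U$, two points of $\partial Q[3]$ are joined in $X^+$ but not in $X^-$.

Put $R:=210$. The model is \emph{stable} if it has nets and
\[
\lambda_m:=\sum_{b\subset Q}\P(b[R]\text{ is a pinch})\longrightarrow0\quad\text{as }m\to\infty.
\]
\end{definition}

The event that $b[r]$ is a pinch is independent of the marks of the squares of levels at least $m$ in $b[r]$. We call $Q[3]$ the \emph{zone} of $b$.

If $b[R]$ is not a pinch, we can \emph{bypass} it in the following sense. Let $U$ be any union of unit squares, and take an admissible curve in $F_0(U)$ with endpoints outside the zone. It makes finitely many excursions into the zone that reach $b[R]$. As $F_0(U\cap Q[3])\subset X^+$, each of them can be replaced by an admissible curve in the zone which avoids $\inter b[R]$.

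Besides the ordinary model, we use the following one. Group $\ell$ consecutive levels of the ordinary model into one. This gives a pattern model with base $L=N^\ell$. For large $L$, fix a serpentine sequence of at least $L^2/4$ children of a square with these properties: two of them share a side exactly when they are consecutive, and only the first and the last touch the boundary, each along one side. Call this pattern the \emph{maze} and its middle square the \emph{gate}. In the \emph{maze model} with parameter $t\in[0,1/2]$, whenever a square has the maze as its pattern, the gate is closed independently with probability $t$.

\begin{proposition}\label{stable}
\mbox{}
\begin{enumerate}
\item[(I)] If the ordinary model has nets at $q_0$, it is stable at almost every $q\in(q_0,1)$.
\item[(II)] Let $s_0=3$. If the maze model has nets at $t=1/2$, it is stable at almost every $t\in(0,1/2)$.
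\end{enumerate}
\end{proposition}

The proof is given in Appendix A.

Now take a stable model with base $N$, and let $M=N^m\ge1000$ be such that $201^2\lambda_m\le1/4$. Squares of level $jm$ are said to be of \emph{generation $j$}. Suppose that for each such square $Q$ we are given an event $\mathcal R(Q)$, determined by the marks of the squares of levels at least $jm$ in $Q[100]$. The \emph{bad} squares form the smallest family such that $Q$ is bad whenever one of the following holds, with $b$ and $b'$ of the next generation:
\begin{enumerate}
\item[(i)] $\mathcal R(Q)$ occurs;
\item[(ii)] there are bad squares $b,b'\subset Q[100]$ with $b'\not\subset b[206]$;
\item[(iii)] there is a bad square $b\subset Q[100]$ such that $b[R]$ is a pinch.
\end{enumerate}
All other squares are \emph{good}.

\begin{lemma}\label{hereditary}
If $\P(\mathcal R(Q))\le\e\le(402M)^{-4}$ for all $Q$, then every square is bad with probability at most $4\e$.
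\end{lemma}

\begin{proof}
Start with no bad squares and apply the rules repeatedly. By induction, at each stage the status of $Q$ depends only on the marks in $Q[103]$ from the level of $Q$ onwards. The two squares in (ii) are therefore independent, and so are the two conditions in (iii). If the bound $4\e$ holds at one stage, then at the next one the probability is at most
\[
\e+(201M)^4(4\e)^2+201^2\lambda_m\cdot4\e\le3\e.\qedhere
\]
\end{proof}

\begin{definition}
Let $Q$ be a unit square and $X=F_k(U)$ for some $k$ and $U$. An admissible curve is \emph{long} if its diameter is at least $8$. A \emph{skeleton of $X$ at $Q$} consists of one admissible curve in each class of $X\cap Q[70]$ that contains long curves, this curve being required to meet all long curves of its class. We write $T(Q,\gamma)$ for the skeleton curve in the class of a point or curve $\gamma$.
\end{definition}

Skeletons exist, since we can join up the anchors in each class.

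\begin{lemma}\label{overlap}
Let $Q,Q'$ be unit squares and let $\gamma\subset X\cap Q[62]\cap Q'[62]$ be an admissible curve of diameter at least $24$. Then $T(Q,\gamma)$ is long and meets $T(Q',\gamma)$.
\end{lemma}

\begin{proof}
The curve $T(Q,\gamma)$ meets two long subcurves of $\gamma$ at distance at least $8$ from each other, so it is long. It contains a curve of diameter exactly $8$ starting on $\gamma$. That curve belongs to the class of $\gamma$ in $X\cap Q'[70]$, and hence meets $T(Q',\gamma)$.
\end{proof}

We now encode connections by graphs. Let $U^j$ be unions of squares of generation $j$ such that the sets $X_j:=F_{jm}(U^j)$ increase with $j$. A \emph{vertex of generation $j$} is a pair $z=(Q,K)$, where $Q$ is a good square of generation $j$ and $K$ is a class of $X_j\cap Q[60]$ meeting both $Q$ and $\partial Q[60]$. Its position is the centre of $Q$. Two vertices of the same generation are \emph{adjacent} if their squares intersect and their classes intersect.

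Let $\gamma\subset X_{j+1}$ be an admissible curve of diameter at least $M^{-j}$ that meets no bad square of generation $j+1$. Let $\V(\gamma)$ be the set of vertices $(b,K)$ of generation $j+1$ with $b\cap K\cap\gamma\ne\emptyset$. This set is connected, and it has a vertex in each square that $\gamma$ meets. Intersecting curves give intersecting sets.

Obtain $X_j'$ from $X_j$ by closing $b[1]$, at generation $j+1$, for every bad square $b$ of that generation. If $Q$ is good, the squares so closed in $Q[70]$ lie in a single block $b[R]$. Fix a skeleton of $X_j'$ at each square of generation $j$.

\begin{lemma}\label{lift}
To each vertex $z=(Q,K)$ of generation $j$ one can assign a curve $T_z$ of the skeleton of $X_j'$ at $Q$, with diameter at least $8M^{-j}$, so that $T_z\cap T_w\ne\emptyset$ whenever $z$ and $w$ are adjacent.
\end{lemma}

\begin{proof}
By scaling let $j=0$; bad squares will be those of generation $1$. As $Q$ is good, the zones of the bad squares in $Q[100]$ have a union of diameter at most $8$. The class $K$ contains curves of diameter at least $24$ both inside $Q[24]$ and outside $\inter Q[36]$. One of them, say $\gamma_z$, avoids the zones of all bad squares. Put $T_z:=T(Q,\gamma_z)$.

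If $w=(Q',K')$ is adjacent to $z$, then $\gamma_z$ and $\gamma_w$ are joined in $X_0\cap Q[61]$. If the joining curve meets $b[1]$ for a bad square $b$, we bypass $b[R]$, which is not a pinch by (iii). The new curve lies in $Q[65]$, and by (ii) it lies in $X_0'$. In either case $T_z=T(Q,\gamma_w)$, and this meets $T_w=T(Q',\gamma_w)$ by Lemma~\ref{overlap}.
\end{proof}

When $U^0=\R^2$, a given unit square is joined to the boundary of its block $Q[60]$ with positive probability, by the existence of nets and finite energy. So, if $\e$ in Lemma~\ref{hereditary} is below a constant independent of $m$, a vertex of generation $0$ exists with positive probability.

\section{The planar phase transition}\label{planar}

We begin with the critical parameter.

\begin{theorem}\label{critical}
Let $d=2$. If $E$ contains, with positive probability, a non-constant curve of Assouad dimension less than $2$, then $p>p_c$.
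\end{theorem}

\begin{proof}
There are $C$ and $s<2$ such that Lemma~\ref{nets} applies to the following family $\G$: the curves whose part in any ball of radius $r$ is covered by $C(r/r')^s$ balls of radius $r'$, for all $r'<r$. Choose $L=N^\ell$ so large that a curve of $\G$ meets fewer than $L^2/8$ children of any square of the grouped model.

In that model, consider a curve of $\G$ in $F_k$ with diameter greater than $L^{-k}$. If it entered the gate of a maze of level at least $k$, it would have to traverse half of the maze in order to leave. This is impossible, so the curve survives the closing of the gates. By Lemma~\ref{nets}, the maze model has nets at $t=1/2$, with $s_0=3$. Proposition~\ref{stable} provides a stable value of $t$, which we fix together with a large $M=L^m$.

Let $p'<p$. For $Q$ of generation $j$, let $\mathcal R(Q)$ be the event that some original square in $Q[100]$, with level in $(jm\ell,(j+1)m\ell]$, has its label in $(p',p]$. When $p'$ is close to $p$, Lemma~\ref{hereditary} applies with $\e$ as small as we please. Take $X_j=F_0$ for all $j$, in the maze model. With positive probability there is a vertex $z_0$ of generation $0$. Put
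\[
W_0:=\{z_0\},\qquad W_{j+1}:=\bigcup_{z\in W_j}\V(T_z).
\]
These sets are connected by Lemma~\ref{lift}, and $\V(T_z)$ lies within $71M^{-j}$ of $z$. The unions of their squares therefore converge to a continuum $\Gamma\subset F_0$. It is non-trivial, since $W_1$ has diameter at least $7$.

For every $j$, each point of $\Gamma$ lies in the interior of $Q[100]$ for a good square $Q$ of generation $j$. So no square meeting $\Gamma$ has its label in $(p',p]$. Thus $\Gamma$ lies in the ordinary limit set with parameter $p'$, and $p>p'\ge p_c$.
\end{proof}

The construction above $p_c$ rests on two statements, proved in Appendices B and C. Given $q<p$ and $m$, the \emph{mixed} configuration uses the threshold $p$ for the labels at levels $1,\dots,m$ and the threshold $q$ at all later levels. Unless stated otherwise, the sets $F_n$ below are those of the parameter $q$.

\begin{proposition}\label{estimates}
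Let the ordinary model be stable at $q$, let $q<p<1$, and put $\eta=\log(p/q)/\log N$. There are numbers $1\le\sigma\le v$ with $\sigma\le s_0$, and with $v\ge\Delta(q)$ if $s_0=3$, for which the following holds.

Let $s_1>\sigma$, $s_2<v+\eta$ and $\delta>0$, and let $Q$ be a unit square. For infinitely many $M=N^m$, with probability at least $1-M^{-10}$, every union $U\subset Q[70]$ of unit squares has these properties:
\begin{enumerate}
\item[(a)] at most $M^\delta$ classes of $F_0(U)$ contain long curves;
\item[(b)] $F_0(U)$ has a skeleton at $Q$ meeting at most $M^{s_1}$ squares of level $m$;
\item[(c)] each class in \textup{(a)} intersects an admissible curve in the mixed version of $F_0(U)$ that meets at least $M^{s_2}$ squares of level $m$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{ordering}
Let $s,C\ge1$. Let $G$ be a finite connected graph whose vertices have positions in $\R^2$, with adjacent vertices at distance at most $1$. Suppose that
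\begin{enumerate}
\item[(i)] every ball of radius $r\ge1$ contains at most $Cr^s$ vertices;
\item[(ii)] for $1\le r\le\diam G$, every vertex belongs to a connected set of at least $r^s/C$ vertices with diameter at most $r$.
\end{enumerate}
Then the vertices can be enumerated so that $|v_i-v_k|^s\le C'|i-k|$, where $C'$ depends only on $s$ and $C$.
\end{lemma}

\begin{proposition}\label{construction}
In the setting of Proposition~\ref{estimates}, $1/s\in\A(p)$ for all $s\in(\sigma,v+\eta)$.
\end{proposition}

\begin{proof}
Choose $\delta>0$ with $s_1:=s-2\delta>\sigma$ and $s_2:=s+2\delta<v+\eta$. Take a large $M$ from Proposition~\ref{estimates}. Let $\mathcal R(Q)$ be the event that one of (a)--(c) fails at $Q$, either in the actual configuration or after closing, for both parameters, some next-generation squares inside one block $b[R]$. There are $O(M^2)$ relevant modifications. By finite energy, $\P(\mathcal R(Q))=O(M^{-8})$, so Lemma~\ref{hereditary} applies.

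Let $U^j$ be the set $F_{0,jm}$ for the parameter $p$. The sets $X_j=F_{jm}(U^j)$ increase and lie in the limit set with parameter $p$. With positive probability there is a vertex $z_0$ of generation $0$.

By (a), each good square carries at most $M^\delta$ vertices. Using the skeletons from (b) in Lemma~\ref{lift}, we get $\#\V(T_z)\le M^{s-\delta}$. For $z=(Q,K)$ of generation $j$, property (c) gives an admissible curve $D_z\supset T_z$ in $X_{j+1}\cap Q[70]$ that avoids the bad squares of generation $j+1$ and satisfies $\#\V(D_z)\ge M^{s+2\delta}$.

Choose integers $n_j\in[M^s/2,2M^s]$ with $M^{js}\le n_0\cdots n_{j-1}\le2M^{js}$. Starting from $W_0=\{z_0\}$, we build vertex sets $W_j$ in which each $z\in W_j$ has exactly $n_j$ \emph{children} in $W_{j+1}$.

First assign each vertex of $\bigcup_{z\in W_j}\V(T_z)$ as a child to one $z$ whose set $\V(T_z)$ contains it. No $z$ receives more than $n_j$ children in this step. Then treat the vertices $z\in W_j$ in turn. Enlarge $\V(T_z)$ within $\V(D_z)$ one vertex at a time, keeping it connected. Make every unassigned vertex encountered a child of $z$, and stop when $z$ has $n_j$ children. This is possible because only $O(M^\delta)$ vertices of $W_j$ are near $z$, so only $O(M^{s+\delta})$ vertices of $\V(D_z)$ belong to others. Call the resulting connected set $A_z$, and let $W_{j+1}=\bigcup_{z\in W_j}A_z$.

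The set $A_z$ contains the children of $z$ and lies within $71M^{-j}$ of $z$. By Lemma~\ref{lift}, the operation $B\mapsto\bigcup_{z\in B}A_z$ preserves connectedness. Hence, for $n\ge j$, the descendants in $W_n$ of a vertex $z\in W_j$ lie in a connected subset of $W_n$ within distance $72M^{-j}$ of $z$. Their number is within a factor $2$ of $M^{(n-j)s}$, and a ball of radius $M^{-j}$ contains descendants of only $O(M^\delta)$ vertices of $W_j$.

It follows that $W_n$, dilated by $M^n$, satisfies the hypotheses of Lemma~\ref{ordering} with a constant independent of $n$. Visit its $i$-th vertex at time $(i-1)M^{-ns}$, interpolate linearly and restrict to $[0,1/2]$. The curves so obtained are uniformly $1/s$-H\"older, and they spend time $O((r+M^{-n})^s)$ in any ball of radius $r$. A subsequential limit is a regular curve in the limit set with parameter $p$. One of its subcurves lies in a single copy of $E$.
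\end{proof}

We can now prove the main theorem. We write $\beta(p-)$ and $\Delta(p-)$ for the left limits.

\begin{theorem}\label{main}
Let $d=2$, $N\ge2$ and $0<p<1$.
\begin{enumerate}
\item[(a)] If $p\le p_c$, then almost surely $E$ is purely $\alpha$-unrectifiable for all $0<\alpha\le1$.
\item[(b)] If $p>p_c$, then $\A(p)$ contains a non-degenerate interval, and
\[
\beta(p-)\le\sup\A(p)\le\beta(p),\qquad\frac1{\Delta(p)}\le\inf\A(p)\le\frac1{\Delta(p-)}.
\]
\end{enumerate}
In particular, $\sup\A(p)=\beta(p)$ and $\inf\A(p)=1/\Delta(p)$ for all but countably many $p>p_c$.
\end{theorem}

\begin{proof}
Since $E$ has zero area, every $\alpha\in\A(p)$ satisfies $1/\alpha<2$. The corresponding regular curves have Assouad dimension less than $2$. So (a) follows from Theorems~\ref{critical} and~\ref{criterion}.

In (b), the bounds by $\beta(p)$ and $1/\Delta(p)$ were observed in Corollary~\ref{range}. Let $p_c<q_0<p$. With positive probability there are non-constant curves at $q_0$ \cite{Me,BCJM}, so the model has nets at $q_0$ for $s_0=3$. Choose a stable $q\in(q_0,p)$ by Proposition~\ref{stable}. Proposition~\ref{construction} gives an interval in $\A(p)$ and the bound $\inf\A(p)\le1/v\le1/\Delta(q_0)$.

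Next let $0<\alpha<\beta(q_0)$ and take $s_0=1/\alpha$. A H\"older curve with exponent greater than $\alpha$ is admissible. Hence the model again has nets at $q_0$, and the same argument gives $\sup\A(p)\ge1/\sigma\ge\alpha$. Letting $q_0\uparrow p$ proves (b). The last claim holds because $\beta$ and $\Delta$ are monotone.
\end{proof}

For $d\ge3$, each two-dimensional face of the cube carries a planar fractal percolation. So $\A(p)$ contains an interval whenever $p$ exceeds the planar critical value. We end with the problems left open.

\begin{question}
For $d=2$, is the closure of $\A(p)$ equal to $[1/\Delta(p),\beta(p)]$ for every $p>p_c$? For $d\ge3$, is $\A(p)$ non-empty exactly when $p>p_c$?
\end{question}

\section{Appendix A: Stability}

We prove Proposition~\ref{stable}, writing $N$ for the base of the model at hand. Both families arise in the same way. In an initial configuration certain open squares are \emph{switches}. Each switch is closed at an independent uniform time in $[0,1]$, and we observe the process up to a time $t_1<1$ at which the model still has nets. In (II) the switches are the gates. In (I) we start from any $q_1\in(q_0,1)$, and all open squares are switches.

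Fix a unit square $Q$. A square $g\subset Q[1]$ is \emph{pivotal} if, for some $U\subset Q[3]$, two points of $\partial Q[3]$ are joined in $F_0(U)$ when $g$ is open but not when it is closed. Let $I_j(t)$ be the expected number of open pivotal switches of level $j$ at time $t$.

\smallskip
\textbf{Step 1: $I_j(t)\to0$ for almost every $t$.}
Let $k$ be minimal such that, at time $t_1$, the set $F_k$ contains a $0$-net in $Q[3]$. Fix $U$. The set $U_k$ changes $O(N^{2k})$ times, and between these changes Lemma~\ref{anchors}(b) gives a fixed family of $O(N^{2k})$ anchors.

When a switch that is pivotal for $U$ closes, two joined points of $\partial Q[3]$ fall into different classes. Both classes reach $Q[1]$, so both contain anchors. Thus the partition of the anchors into classes is strictly refined. Pivotal switches therefore close $O(N^{4k})$ times in all, and this has finite expectation by Lemma~\ref{anchors}(c).

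Whether a switch is pivotal at time $t$ is independent of its own closing time. Hence $\int_0^{t_1}\sum_jI_j(t)\,dt<\infty$. Fix $t$ for which the sum is finite.

\smallskip
\textbf{Step 2: from a pinch to a pivotal square.}
Let $b\subset Q$ have a large level $m$. Suppose that $b[R]$ is a pinch, witnessed by $U$ and points $x,y$. Put $S=b[R+2]$ and choose $k_1$ such that $F_{m+k_1}$ contains an $m$-net in $S$. Open all squares of levels $m+1,\dots,m+k_1$ in $S$.

Take an admissible curve from $x$ to $y$ in $X^+$. Each of its excursions into $S$ that reaches $b[R]$ stays in one component of the set formed by the squares of $U_m$ in $S$ without their vertices. Its initial and final parts outside $\inter b[R]$ lie in $F_0(U)$ and have diameter at least $2N^{-m}$. By Lemma~\ref{anchors}(a), these two parts are now joined. So $x$ and $y$ are joined in the modified $F_0(U)$.

Next close the squares of level $m$ in $S$ one at a time. At the end $x$ and $y$ are not joined, since what remains lies in $X^-$. Stopping just before the connection is lost, we obtain an open pivotal square $g_0\subset S$. In case (I) it is a switch, and we skip Step 3.

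\smallskip
\textbf{Step 3: from a pivotal square to a pivotal gate.}
In case (II), let $X$ be the current set $F_0(U)$ with $g_0$ closed, and put $W=g_0[1]$. The classes of $x$ and $y$ in $X$ are distinct, and both reach $\partial g_0$. By Lemma~\ref{anchors}(d), they contain components $K$ and $K'$ of $X\cap W$, respectively, which meet both $\partial g_0$ and $\partial W$. Pick $z\in K\cap\partial g_0$ and $z'\in K'\cap\partial g_0$. These points are not vertices, and the squares adjacent to $g_0$ at $z$ and $z'$ belong to $U_m$.

Choose a child $g_1$ of $g_0$ away from $\partial g_0$. Connect $z$ to $z'$ by a simple polygonal arc through $\inter g_0$ whose part in $g_1$ is the centre line of the maze. Take $\rho>0$ so small that the closed ball of radius $3\rho$ about $z$ has these properties:
\begin{itemize}
\item it lies in $g_0$ and the adjacent square, and $\rho<|z-z'|/20$;
\item it misses $g_1$ and the part of the arc beyond the gate;
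\item it meets no component of $X\cap W$ of diameter at least $|z-z'|/2$ other than $K$.
\end{itemize}
The last requirement can be met by Lemma~\ref{anchors}(d). We require the same at $z'$. Let $V$ be a neighbourhood of the arc that is much thinner still.

For large $k_2$, the set $F_{m+k_2}$ contains a circuit around $z$ in $B(z,2\rho)\setminus B(z,\rho)$, a similar circuit around $z'$, and a curve in $V$ from $B(z,\rho)$ to $B(z',\rho)$. Change the patterns in $W$ so that the retained squares of level $m+k_2$ are those retained for $X$, together with those meeting $B(z,2\rho)\cup B(z',2\rho)\cup V$. We can do this so that $g_1$ has the maze as its pattern. The circuits meet $K$ and $K'$, so $x$ and $y$ are joined.

If the gate is closed, the added squares lie in two disjoint closed sets $A$ and $A'$. These meet $X$ only in the closed $3\rho$-balls about $z$ and $z'$, respectively. A curve from $x$ to $y$ would then contain a subcurve in $X$ from $\{x\}\cup A$ to $\{y\}\cup A'$. If this subcurve starts in $A$, its initial part in $W$ has diameter at least $|z-z'|/2$, and so lies in $K$. Hence the subcurve is in the class of $x$. In the same way it is in the class of $y$, which is impossible. The gate is thus an open pivotal switch of level $m+2$.

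\smallskip
\textbf{Step 4: conclusion.}
Condition on the marks of the squares of levels at least $m$ in $b[2R]$. Only finitely many cases can then occur in Steps 2 and 3. They are specified by the retained squares of level $m$ in $b[2R]$, by $g_0$ and by the pair $K,K'$. So there is an almost surely finite $\kappa(b)$, a function of these marks alone, such that in every case the construction can be done with $k_1,k_2\le\kappa(b)$. Its law does not depend on $b$. Fix $k$ with $\P(\kappa(b)>k)\le1/(2N^2)$.

By finite energy, the pinches with $\kappa(b)\le k$ contribute at most $C_k(I_m+I_{m+2})$ to $\lambda_m$. If $b[R]$ is a pinch, then so is $b[2R]$, and this event is independent of $\kappa(b)$. It implies in turn that $b'[R]$ is a pinch, where $b'$ is the parent of $b$. Therefore
\[
\lambda_m\le C_k(I_m+I_{m+2})+\tfrac12\lambda_{m-1}
\]
for large $m$. By Step 1, $\lambda_m\to0$.\qed

\section{Appendix B: Short connections and large clusters}

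We prove Proposition~\ref{estimates}. The probability that (a) fails decays faster than any power of $M$, by Lemma~\ref{anchors}(b) and (c).

\smallskip
\textbf{Proof of (b).}
Let $Y_m$ be the least number such that, for every $U\subset Q[70]$, some skeleton of $F_0(U)$ at $Q$ meets at most $Y_m$ squares of level $m$. Fix $m_0$ with $N^{m_0}\ge10^5$ and $141^2\lambda_{m_0}\le1/2$. Let $n_*=141^2N^{2m_0}$ be the number of squares of level $m_0$ in $Q[70]$. Put $\e_0=1/(4n_*^2)$ and
\[
\sigma:=\inf\{s\ge1\mid\P(Y_m>N^{sm})\le\e_0\text{ for all large }m\}.
\]
Skeleton curves are admissible, so $\sigma\le s_0$. Fix $s\in(\sigma,s_1)$ and define
\[
\tau(H):=\sup_m\P(Y_m>HN^{sm}).
\]
Then $\tau(H)\le\e_0$ for large $H$. We claim that, for large $H$,
\begin{equation}\label{recursion}
\tau(H)\le\tfrac12\tau(H)+n_*^2\,\tau\bigl(H/(2n_*)\bigr)^2.
\end{equation}
Given this, the numbers $a_i=2n_*^2\tau((2n_*)^iH_0)$ satisfy $a_0\le1/2$ and $a_{i+1}\le a_i^2$ for a large $H_0$. So $\tau$ decays faster than any power. The same is then true of $\P(Y_m>M^{s_1})\le\tau(M^{s_1-s})$.

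To prove \eqref{recursion} we may assume $m\ge m_0$, since $Y_m$ is bounded for smaller $m$. Put $h=HN^{s(m-m_0)}$. For $b\subset Q[70]$ of level $m_0$, let $Y(b)$ be the copy of $Y_{m-m_0}$ at $b$. It depends only on the marks in $b[70]$. Call $b$ \emph{costly} if $Y(b)>h/(2n_*)$. By independence, outside an event whose probability is at most the right-hand side of \eqref{recursion}, the following hold:
\begin{itemize}
\item if $b$ is costly, all costly squares lie in $b[140]$;
\item if $Y(b)>h$, then $b[R]$ is not a pinch.
\end{itemize}

Assume this and fix $U$. At each $b$ take an optimal skeleton of $X=F_0(U)$. If all $Y(b)\le h$, let $\mathcal B$ consist of all the squares $b$. Otherwise choose $b_*$ with $Y(b_*)>h$, and let $\mathcal B$ consist of the squares that are not costly. The union $T$ of the skeletons at the squares of $\mathcal B$ meets at most $h/2+281^2h\le HN^{sm}$ squares of level $m$. It remains to find a skeleton at $Q$ inside $T$.

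Let $K$ be a class of $X$ containing long curves. Pick a point on each long curve of $K$. In the second case pick it outside the zone of $b_*$, which has diameter $7$. Any two of these points are joined by a curve meeting no square outside $\mathcal B$; in the second case we bypass $b_*[R]$ to achieve this.

Cut this curve into pieces of diameter at most $N^{-m_0}$, and extend each piece within $K$ to diameter $24N^{-m_0}$. By Lemma~\ref{overlap}, the curves $T(b,z)$, with $z\in b$ running through consecutive division points, intersect one another in succession. Also, a long curve through $z$ meets $T(b,z)$. Thus a single component of $T$ lies in $K$ and meets all its long curves. This proves \eqref{recursion}.

\smallskip
\textbf{The exponent $v$.}
For $U=Q[70]$, let $V_n$ be the number of squares of $U_n$ that meet long curves of $F_0(U)$. Put
\[
v:=\sup\{s\mid\limsup_{n\to\infty}\P(V_n>N^{sn})>0\}.
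\]
Long curves exist with positive probability, and $Y_n\le9V_n$. Hence $v\ge\sigma$.

Suppose $s_0=3$. By Lemma~\ref{anchors}(d), the set $E^c$ is covered by countably many scaled copies, in law, of the union of the long curves of $F_0(U)$. If $s<\Delta(q)$, this union has Hausdorff dimension greater than $s$ with positive probability. On that event $V_n>N^{sn}$ for all large $n$. So $v\ge\Delta(q)$.

\smallskip
\textbf{Proof of (c).}
Choose $s<v$ with $s+\eta>s_2$. There is $c_0>0$ such that $\P(V_n>N^{sn})\ge2c_0$ for infinitely many $n$. Let $V_n'$ be the same count in the configuration that uses $p$ on the first $n$ levels. Given that configuration, each square counted by $V_n'$ is retained for $q$ with probability $(q/p)^n=N^{-\eta n}$. By Markov's inequality,
\begin{equation}\label{gain}
\P\bigl(V_n'\ge c_0N^{(s+\eta)n}\bigr)\ge c_0
\end{equation}
for those $n$.

Take such an $n$ and constants $k_1\le k_2$ to be chosen below. Put $i=\lfloor\theta n\rfloor$ and $m=i+k_1+n$. Here $\theta>0$ is so small that $c_0N^{(s+\eta)n}\ge M^{s_2}$ for large $n$. Call a square $b$ of level $i$ \emph{nice} if
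\begin{enumerate}
\item[(1)] the admissible curves of diameter at least $8N^{-i-k_1}$ in the mixed version of $F_{i+k_2}(b)$ together meet at least $M^{s_2}$ squares of level $m$, and
\item[(2)] $F_{i+k_2}$ contains an $(i+k_1)$-net in $b[2]$.
\end{enumerate}
If $k_1$ is large, $b$ contains many disjoint blocks $b'[70]$ with $b'$ of level $i+k_1$. Then \eqref{gain} makes (1) as likely as we wish, uniformly in $n$ and $k_2$. Choosing $k_2$ large afterwards does the same for (2). Niceness depends only on the labels of levels greater than $i+k_2$ in $b[2]$. By \eqref{peierls}, outside an event of probability $O(N^{2i}2^{-N^i})$, every long curve in $F_0\cap Q[70]$ meets the interiors of at least $N^i$ nice squares.

Condition on the whole $q$-configuration and on all labels of levels greater than $i+k_2$. Fix $U$ and a long curve $\gamma\subset F_0(U)$. Among the nice squares that it enters, choose $N^i/25$ whose blocks $b[2]$ have disjoint interiors. Independently and with conditional probability at least a constant $c>0$, such a block has all its squares of levels $i+1,\dots,i+k_2$ open for $p$.

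Suppose this happens for $b$. Since $b\subset U_i$, the curves in (1) lie in the mixed version of $F_0(U)$. Apply Lemma~\ref{anchors}(a), at level $i+k_1$, to the squares of $U_i$ in $b[2]$. It gives a curve in this mixed set that meets $\gamma$ and all the curves in (1). Adding finitely many of the latter proves (c) for the class of $\gamma$.

Thus (c) fails for a given class with conditional probability at most $(1-c)^{N^i/25}$. The number of classes in question has finite expectation, and $N^i$ is at least a fixed positive power of $M$. So the total probability of failure decays faster than any power of $M$.\qed

\section{Appendix C: Parametrisation}

We prove Lemma~\ref{ordering}. All constants depend only on $s$ and $C$.

\smallskip
\textbf{Step 1: cells.}
We find $C_1$ and, for $C_1^i\le\diam G$, successively coarser partitions $\mathcal P_i$ of $G$ into connected \emph{cells}. Each cell of $\mathcal P_i$ will have diameter at most $C_1^{i+1}$ and at least $C_1^{is}/C$ vertices. Let $\mathcal P_0$ consist of the singletons.

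Given $\mathcal P_{i-1}$, put $r=C_1^i$. For a vertex $u$, let $D_u$ be the union of the cells meeting the set provided by (ii). It is connected and has diameter at most $3r$. Choose a maximal disjoint family of these sets and call its members \emph{cores}. By (i), the cores can be coloured with $\chi$ colours, $\chi$ independent of $C_1$, so that cores of the same colour are more than $20r$ apart. For a core $D$, let $\widetilde D$ be the union of all $D_u$ meeting it. These sets are connected, have diameter at most $9r$ and cover $G$.

Start one group from each core, and go through the colours in turn. In each $\widetilde D$ of the current colour, add the unassigned cells one by one to the group of an adjacent assigned cell of $\widetilde D$. The groups stay connected, and each colour increases their diameters by at most $18r$. They form $\mathcal P_i$, with $C_1=3+18\chi$.

\smallskip
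\textbf{Step 2: the tree.}
Choose a rooted spanning tree in which every cell is a subtree. Let $\mathcal T_u$ consist of $u$ and its descendants. If $\diam\mathcal T_u\ge\rho\ge1$, then $\mathcal T_u$ has at least $c\rho^s$ vertices within distance $\rho$ of $u$. This is trivial for bounded $\rho$. For large $\rho$, take a descendant at distance about $\rho/2$ from $u$, and its cell in the coarsest partition with $C_1^{i+1}\le\rho/4$. This cell avoids $u$, so it lies in $\mathcal T_u$. Together with (i) this gives, for $r\ge4$:
\begin{itemize}
\item[$(*)$] a ball of radius $r$ contains the roots of only boundedly many disjoint trees $\mathcal T_u$ of diameter at least $r/8$.
\end{itemize}

At each vertex other than a leaf, distinguish a child whose tree has the largest diameter. The edges to the distinguished children split the vertices into descending paths, which we call \emph{stems}. The \emph{branches} of a stem are its own vertices, viewed as singletons, and the trees of their undistinguished children. List the branches in their order along the stem. For each integer $a$, mark those whose cardinality lies in $[2^a,2^{a+1})$ alternately \emph{down} and \emph{up}.

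Traverse the tree depth first, recursively as follows. Walk down a stem visiting its down branches, and then walk back visiting its up branches. A vertex is enumerated when it is visited as a singleton branch. Every edge is traversed once in each direction.

\smallskip
\textbf{Step 3: the estimate.}
Let $i<k$ and $r=|v_i-v_k|$. We may assume that $r$ is large. Between $v_i$ and $v_k$ the walk traverses all edges of the tree path between them. One of the two vertices is at distance at least $r/2$ from their last common ancestor $u$. Let $P$ be the descending path from $u$ towards that vertex, stopped on reaching distance $r/4$ from $u$.

Whenever $P$ leaves a stem, the tree of the distinguished child that it abandons has diameter at least $r/8$. These trees are disjoint, so by $(*)$ this happens boundedly often. Hence $P$ has a subpath $P'$ of diameter at least $c_1r$ within a single stem. Between $v_i$ and $v_k$, the walk visits either all the down branches or all the up branches attached to the interior vertices of $P'$.

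Put $\rho=\e r$ with a small constant $\e$, and give a branch $B$ the weight $\min\{\#B,\rho^s\}$. Consider the coarsest partition $\mathcal P_l$ with $C_1^{l+1}\le\rho$. The path $P'$ meets at least $c/\e$ of its cells that avoid the endpoints of $P'$. Each such cell has at least $c\rho^s$ vertices. Being a subtree, it is covered by the branches attached to its own vertices on $P'$. So the branches attached to the interior of $P'$ have total weight at least $c\rho^s/\e$.

From each size class having an odd number of these branches, discard the last one. By the alternation, each of the two marks receives at least a third of the remaining weight. The discarded branches are of three kinds:
\begin{itemize}
\item those of cardinality at most $\rho^s$, whose total weight is $O(\rho^s)$;
\item those of cardinality between $\rho^s$ and $Cr^s$, of which there are $O(\log(1/\e))$;
\item the larger ones, which have diameter at least $r$ by (i), and so are $O(1)$ in number by $(*)$.
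\end{itemize}
The discarded weight is therefore $O(\rho^s\log(1/\e))$. If $\e$ is small enough, each mark receives weight at least $\rho^s$. Consequently $k-i\ge(\e r)^s$.\qed

\end{document}
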